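# A LOWER BOUND ON EIGENVALUE MOMENTS OF ONE-DIMENSIONAL SCHRÖDINGER OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove the reverse Lieb–Thirring inequality of Damanik and Remling with the constant $\gamma/(2\gamma+1)$ for all $0<\gamma\le 1/2$. This constant is optimal at $\gamma=1/2$, asymptotically optimal as $\gamma\to1/2$, and within a factor of two of the best one for every $\gamma$.

## I. Introduction

This note is about lower bounds on the negative eigenvalues of
$$H=-\frac{d^2}{dx^2}-V(x)$$
on an interval $J\subset\mathbb R$, bounded or not, with Neumann conditions at finite endpoints. The potential $V$ is nonnegative and locally integrable. We write the negative eigenvalues as $-\kappa_1^2,-\kappa_2^2,\dots$. In general they are understood as the negative min–max values of the form $q(f)=\int_J(|f'|^2-V|f|^2)\,dx$ on $H^1$ functions of bounded support.

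**Theorem 1.** *For $0<\gamma\le 1/2$,*
$$\sum_j\kappa_j^{2\gamma}\ \ge\ \frac{\gamma}{2\gamma+1}\int_J V^{\gamma+1/2}\,dx. \tag{1}$$

For $\gamma=1/2$ on the line, (1) is the inequality of Glaser, Grosse and Martin [GGM] and Schmincke [S]. Its constant $1/4$ is attained by reflectionless potentials. Matrix versions are due to Laptev and Weidl [LW] and, on the half-line, to Weder [W]. Damanik and Remling [DR, Theorem 1.8] proved that an inequality of the form (1) holds with some constant for each $\gamma<1/2$, and observed that none holds for $\gamma>1/2$; see also the survey [F]. They cut the line into intervals adapted to the eigenvalues, and they state no value for the constant.

In the usual direction, $\gamma\ge1/2$, the best constants on the line are now known; see [HLT], [RS], [O] and the references there. To our knowledge the published literature contains no comparable information for the reverse inequality below $\gamma=1/2$. Let $c_\gamma$ be the best constant in (1) for $J=\mathbb R$. In Section IV we show that
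$$\frac{\gamma}{2\gamma+1}\ \le\ c_\gamma\ \le\ \min\left\{\frac{2\gamma}{2\gamma+1},\ \frac{\Gamma(\gamma+1)}{2^{\gamma+1/2}\sqrt\pi\,\Gamma(\gamma+1/2)}\right\}. \tag{2}$$
In particular $c_\gamma\to1/4$ as $\gamma\to1/2$, and $c_\gamma$ vanishes exactly to first order as $\gamma\to0$. We do not determine the exact value of $c_\gamma$ for $\gamma<1/2$.

Theorem 1 follows by integration from a bound on the WKB phase at positive energy $k^2$.

**Theorem 2.** *For every $k>0$,*
$$\int_J\left(\sqrt{k^2+V}-k\right)dx\ \le\ 2\sum_j\operatorname{arsinh}\frac{\kappa_j}{k}. \tag{3}$$

The factor 2 cannot be lowered, as the limit $k\to\infty$ shows.

The proof uses trial functions built from a flow on the unitary group. On Hermitian matrices this flow is a Riccati equation, and the eigenvalue sum appears as the boundary value of a trace, as in the commutation proof of Benguria and Loss [BL]. The curves that it traces on the sphere are those of C. Neumann's system, whose link with reflectionless potentials is classical [M]. The orthogonality conditions are met by a topological argument, an idea that goes back to Hersch [H].

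Section II treats a single bound state, where everything is explicit. Section III contains the general proof.

## II. One bound state

Let $J$ and $V$ be bounded, let $k=1$, and suppose that $H$ has exactly one negative eigenvalue $-\kappa^2$, with eigenfunction $\psi>0$. We will use the inequality
$$2\left(\sqrt{1+V}-1\right)\le V\rho+\frac{(1-\rho)^2}{\rho},\qquad\rho>0, \tag{4}$$
which is a rearrangement of $2\sqrt{1+V}\le(1+V)\rho+1/\rho$.

Let $b$ be a solution of
$$b'=\frac{\kappa^2-b^2}{\sqrt{1+b^2}}$$
that increases from $-\kappa$ to $\kappa$ on the line. Put
$$u_1=\frac{\sqrt{\kappa^2-b^2}}{\kappa\sqrt{1+\kappa^2}},\qquad u_2=\frac b\kappa,\qquad P=u_1^2+u_2^2=\frac{1+b^2}{1+\kappa^2}.$$
By the intermediate value theorem we can translate $b$ so that $u_2\perp\psi$ in $L^2(J)$. Then $q(u_2)\ge0$ and $q(u_1)\ge-\kappa^2\|u_1\|^2$. Adding these and using (4) with $\rho=P$ gives
$$2\int_J\left(\sqrt{1+V}-1\right)dx\le\int_J\left(u_1'^2+u_2'^2+\kappa^2u_1^2+\frac{(1-P)^2}{P}\right)dx .$$
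With $h=(\kappa^2-b^2)/(1+b^2)$ one finds
$$u_1'^2+u_2'^2=h\,\frac{1+\kappa^2-b^2}{1+\kappa^2}\le h,\qquad \kappa^2u_1^2+\frac{(1-P)^2}{P}=h .$$
Since $h=(\operatorname{arsinh}b)'$, the integral on the right is at most $4\operatorname{arsinh}\kappa$. This is (3). ∎

## III. The general case

Fix positive numbers $\kappa_1,\dots,\kappa_N$. Put $n=N+1$, $\kappa_n=0$ and $K=\operatorname{diag}(\kappa_1,\dots,\kappa_N)$. For $g\in U(n)$, let $\omega=ge_n$ be its last column and $\hat g$ its upper left $N\times N$ block. Define
$$B=K\hat g,\qquad w=(\kappa_1\omega_1,\dots,\kappa_N\omega_N)^T .$$
The rows of $g$ are orthonormal, so
$$BB^*+ww^*=K^2. \tag{5}$$
We regard $\mathbb C^N$ as a subspace of $\mathbb C^n$. A dot denotes differentiation along the vector field
$$X(g)=g\,(e_nw^*-we_n^*).$$
Then
$$\dot\omega=-gw,\qquad \dot w=-Bw,\qquad \dot B=ww^*. \tag{6}$$
For Hermitian $B$, the last equation is the Riccati equation $\dot B=K^2-B^2$.

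The trial functions will be the components of the vector
$$u_j=\frac{\omega_j}{\sqrt{1+\kappa_j^2}},\qquad j=1,\dots,n .$$
We consider the following smooth functions on $U(n)$:
$$P=|u|^2,\qquad T=|\dot u|^2,\qquad W=\sum_j\kappa_j^2|u_j|^2+\frac{(1-P)^2}{P}.$$
Throughout this section $\varphi=\operatorname{arsinh}$.

**Lemma 3.** *At every point where $B$ is Hermitian,*
$$W\le2T,\qquad \sqrt{TW}\le\langle w,\varphi'(B)w\rangle. \tag{7}$$

*Proof:* Let $G=(1+B^2)^{-1}$, $h=\langle w,Gw\rangle$ and $r=\langle w,BGw\rangle$. By (5),
$$(1+K^2)^{-1}=G-\frac{Gww^*G}{1+h}.$$
Therefore
$$\sum_j\kappa_j^2|u_j|^2=1-P=\langle w,(1+K^2)^{-1}w\rangle=\frac h{1+h},$$
so that $P=1/(1+h)$ and $W=h$. From (6) we obtain $\dot P=2rP$ and
$$T=|\dot\omega|^2-\langle\dot w,(1+K^2)^{-1}\dot w\rangle=|w|^2-\langle w,B^2Gw\rangle+\frac{r^2}{1+h}=h+\frac{r^2}{1+h}. \tag{8}$$
Hence $W\le T$ and $TW\le h^2+r^2$. Finally, the spectral theorem gives
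$$|h+ir|=|\langle w,(1+iB)Gw\rangle|\le\langle w,(1+B^2)^{-1/2}w\rangle. \tag{9}$$
Since $\varphi'(t)=(1+t^2)^{-1/2}$, this proves (7). ∎

The Hermitian points alone provide too few parameters for the orthogonality conditions. We therefore work on all of $U(n)$, and add to $X$ a fast motion that leaves $\omega$ fixed.

Define $\chi$ by $\chi(t^2)=\varphi(t)/t$, and put
$$Z=\chi(BB^*)B,\qquad \Phi=\operatorname{Re}\operatorname{Tr}Z .$$
Both are smooth in $g$. The matrix $Z$ arises from $B$ by applying $\varphi$ to its singular values. Since $\varphi$ is odd and strictly increasing, $Z$ is Hermitian if and only if $B$ is, and in that case $Z=\varphi(B)$. By (5), the $j$-th largest singular value of $B$ is at most that of $K$. Thus
$$|\Phi|\le\sum_{j=1}^N\varphi(\kappa_j). \tag{10}$$

Let $\mathbb T$ be the group of unitary matrices $D=\operatorname{diag}(d_1,\dots,d_n)$. It acts on $U(n)$ by
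$$D\cdot g=Dg\hat D^*,\qquad \hat D=\operatorname{diag}(d_1,\dots,d_N,1).$$
Under this action $\omega$ is mapped to $D\omega$. We say that $g$ *splits along* $S\subset\{1,\dots,n\}$ if $n\in S$ and $g=g_S\oplus g'$ is block diagonal with respect to $S$ and its complement.

**Lemma 4.** *For each $\delta>0$ there is a smooth $\mathbb T$-invariant vector field $Y$ on $U(n)$ such that, along each of its integral curves $g(x)$,*
$$|u'|^2+W\le2\Phi'+\delta. \tag{11}$$
*If $g(0)$ splits along $S$, then so does $g(x)$, and $g_S(x)$ depends only on $g_S(0)$.*

*Proof:* For $\eta,\lambda>0$ set
$$Y(g)=\frac1mX(g)+\lambda\,g\,\big((Z^*-Z)\oplus0\big),\qquad m=\sqrt{\frac{T+\eta}{W+\eta}} .$$
The function $m$ is $\mathbb T$-invariant, and the anti-Hermitian matrices $g^{-1}Y(g)$ are conjugated by $\hat D$ under the action. Hence $Y$ is invariant.

If $g$ splits along $S$, then $w$ is supported in $S$, and $B$ and $Z$ are block diagonal. Thus $g^{-1}Y(g)$ is block diagonal, and its $S$-block depends only on $g_S$. This proves the last assertion.

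The second term of $Y$ changes neither $\omega$ nor $BB^*$, and it moves $Z$ with velocity $\lambda Z(Z^*-Z)$. Therefore
$$|u'|^2=\frac T{m^2},\qquad \Phi'=\frac{\dot\Phi}m+\frac\lambda2\|Z-Z^*\|_{HS}^2 .$$
Consider the continuous function
$$\Delta=\frac T{m^2}+W-\frac{2\dot\Phi}m ,$$
which does not involve $\lambda$. Inequality (11) is the statement that $\Delta\le\delta+\lambda\|Z-Z^*\|_{HS}^2$.

Suppose first that $Z=Z^*$. Then $B$ and $\dot B=ww^*$ are Hermitian, so $\dot\Phi=\langle w,\varphi'(B)w\rangle$. Also
$$\frac T{m^2}+W\le2(W+\eta)=\frac2m\sqrt{(T+\eta)(W+\eta)} .$$
By (7) we have $1/m\le\sqrt2$ and $\sqrt{TW}\le\dot\Phi$. Hence
$$\Delta\le2\sqrt{2\eta(T+W+\eta)} .$$
Fix $\eta$ so small that the right side is less than $\delta$ on all of $U(n)$.

The set $\{\Delta\ge\delta\}$ is then compact and disjoint from $\{Z=Z^*\}$. On it, $\|Z-Z^*\|_{HS}$ has a positive lower bound and $\Delta$ is bounded. So (11) holds once $\lambda$ is large enough. ∎

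It remains to choose the initial point. Call a smooth function $f:U(n)\to\mathbb C$ *admissible of type $j$* if

- $f(D\cdot g)=d_jf(g)$ for all $D\in\mathbb T$, and
- $f(g)=f(g_S\oplus I)$ whenever $g$ splits along $S$.

**Lemma 5.** *For $1\le i<j\le n$, let $f_{ij}$ be admissible of type $j$. Then the functions $f_{ij}$ have a common zero.*

*Proof:* We count zeros modulo 2 in the quotient by $\mathbb T$. The main point is to keep them away from the set where the action is not free.

*Step 1: Irreducible points.* Let $S(g)$ be the smallest set along which $g$ splits. Call $g$ irreducible if $S(g)=\{1,\dots,n\}$. The irreducible matrices form an open set $\Omega$.

The action on $\Omega$ is free. Indeed, if $Dg=g\hat D$, then taking determinants gives $d_n=1$. So $g$ commutes with $D$ and splits along $\{j:d_j=1\}$, which forces $D=I$.

Thus $\Omega/\mathbb T$ is a manifold of dimension $n^2-n=N(N+1)$. The family $(f_{ij})$ is a section of a vector bundle over it of the same real rank.

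*Step 2: A model family.* Let $E$ be the projection onto $\mathbb C^N$. The functions
$$f^0_{ij}(g)=\big((gE)^{i-1}ge_n\big)_j$$
are admissible of type $j$. Suppose that they all vanish at $g$. The case $i=1$ gives $ge_n\in\mathbb Ce_1$. The cases $i=2,\dots,N$ and the orthogonality of the columns then give, successively, $ge_i\in\mathbb Ce_{i+1}$ for all $i\le N$.

So the zero set consists of the cyclic permutation matrix $\sigma$, with its entries multiplied by arbitrary phases. This is a connected $n$-torus in $\Omega$, and hence a single orbit.

This zero is nondegenerate. Write $e_0=e_n$. For a tangent vector $\xi$ at $\sigma$,
$$df^0_{ij}(\xi)=(\xi e_{i-1})_j+df^0_{i-1,j-1}(\xi),$$
where the last term is absent for $i=1$. The numbers $(\xi e_{i-1})_j$ with $i<j$ are the entries below the diagonal of the anti-Hermitian matrix $\xi\sigma^{-1}$. They can be prescribed freely, so the differential is onto.

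*Step 3: Perturbations.* Consider the monomials
$$g_{j_0j_1}g_{j_1j_2}\cdots g_{j_{l-1}j_l},\qquad j_0=j,\quad j_l=n,\quad j_1,\dots,j_{l-1}\le N,\quad 1\le l\le n .$$
They are admissible of type $j$. We claim that if $j\in S(g)$, then at least one of them is nonzero at $g$.

Let $S'$ consist of $n$ and of all indices from which $n$ can be reached by a chain of nonzero entries. The span of $\{e_a:a\in S'\}$ is invariant under $g$. By unitarity, $g$ splits along $S'$, so $S(g)\subset S'$. This proves the claim for $j<n$. For $j=n$, begin the chain with any nonzero entry of the last row.

For $t\in[0,1]$, define $F_{t,a}$ by adding to each $(1-t)f^0_{ij}+tf_{ij}$ a linear combination of the monomials of type $j$. All coefficients are independent, and we collect them in $a\in\mathbb C^M$. By the claim, the components of $F_{t,a}(g)$ with $j\in S(g)$ form a submersion in the variable $a$.

*Step 4: Reducible zeros do not occur.* Fix a set $S\ni n$ with $s+1$ elements, where $s<N$. If $S(g)=S$, then $F_{t,a}(g)$ depends on $g$ only through the irreducible block $g_S$. By Step 1, such blocks form, modulo the torus, a manifold of dimension $s(s+1)$.

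The number of pairs $i<j$ with $j\in S$ is at least $N+s(s-1)/2$. By Step 3, the triples $([g_S],t,a)$ at which these components vanish form a manifold of dimension at most
$$s(s+1)+1+2M-2N-s(s-1)=2M+1-2(N-s)\le2M-1 .$$
Its projection to $\mathbb C^M$ has measure zero. Hence, for almost every $a$, no $F_{t,a}$ with $0\le t\le1$ vanishes at a reducible point.

*Step 5: Counting.* By Step 3 and the parametric transversality theorem, for almost every $a$ the section $F_{t,a}$ is transversal to zero on $(\Omega/\mathbb T)\times[0,1]$ and on its boundary. By Step 4 its zero set is compact. It is therefore a compact one-dimensional manifold, with boundary at $t=0$ and $t=1$.

For small $a$, Step 2 and the implicit function theorem show that there is exactly one boundary point at $t=0$. Hence there is also one at $t=1$. Letting $a\to0$ and using the compactness of $U(n)$, we obtain a common zero of the $f_{ij}$. ∎

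*Proof of Theorem 2:* By scaling we may take $k=1$. Assume first that $J$ and $V$ are bounded. Let $-\kappa_1^2<\dots<-\kappa_N^2$ be the negative eigenvalues, with eigenfunctions $\psi_1,\dots,\psi_N$. If $N=0$, then testing with a constant shows that $V=0$, so we assume $N\ge1$.

Fix $\delta>0$. Let $u(x;g)$ be the vector $u$ evaluated along the integral curve of $Y$ that passes through $g$ at $x=0$. By Lemma 4, the functions
$$f_{ij}(g)=\int_J\overline{\psi_i(x)}\,u_j(x;g)\,dx,\qquad 1\le i<j\le n,$$
are admissible of type $j$. By Lemma 5 we can choose $g$ so that each $u_j$ is orthogonal to $\psi_1,\dots,\psi_{j-1}$. Consequently
$$q(u_j)+\kappa_j^2\|u_j\|^2\ge0,\qquad j=1,\dots,n .$$
We sum over $j$ and apply (4) with $\rho=P$, followed by (11) and (10):
$$2\int_J\left(\sqrt{1+V}-1\right)dx\le\int_J\left(|u'|^2+W\right)dx\le4\sum_{j=1}^N\varphi(\kappa_j)+\delta|J| .$$
Letting $\delta\to0$ gives (3).

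Next let $J$ be arbitrary and let $V$ be bounded with bounded support. Denote by $-\kappa_j(L)^2$ the negative Neumann eigenvalues on $J\cap(-L,L)$. Their number is bounded independently of $L$, by Neumann bracketing at the ends of a fixed interval containing the support of $V$.

For large $L$, choose smooth functions with $\zeta_1^2+\zeta_2^2=1$ and $\zeta_1'^2+\zeta_2'^2\le C/L^2$, such that $\zeta_1$ equals one on the support of $V$ and vanishes near $\pm L$. The IMS formula on $J\cap(-L,L)$ gives
$$q(f)\ge q(\zeta_1f)-CL^{-2}\|f\|^2 .$$
By the min–max principle, $\kappa_j(L)^2\le\kappa_j^2+C/L^2$, where $\kappa_j=0$ if $H$ has fewer than $j$ negative eigenvalues. So (3) follows as $L\to\infty$.

Finally, approximate a general $V$ from below by bounded potentials of bounded support. The numbers $\kappa_j$ of the approximants do not exceed those of $V$, and the left side of (3) converges monotonically. ∎

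*Proof of Theorem 1:* Let $0<\gamma<1/2$ and
$$I=\int_0^\infty\frac{k^{2\gamma-1}}{\sqrt{1+k^2}}\,dk<\infty .$$
Differentiating with respect to $V$ and $\kappa$, respectively, one checks that
$$\int_0^\infty\left(\sqrt{k^2+V}-k\right)k^{2\gamma-1}dk=\frac{I\,V^{\gamma+1/2}}{2\gamma+1},\qquad \int_0^\infty\operatorname{arsinh}\frac\kappa k\ k^{2\gamma-1}dk=\frac{I\,\kappa^{2\gamma}}{2\gamma}.$$
Integrate (3) against $k^{2\gamma-1}dk$. The factor $I$ cancels and (1) results. For $\gamma=1/2$, multiply (3) by $k$ and let $k\to\infty$. ∎

## IV. The size of the best constant

*Proof of (2):* The lower bound is Theorem 1. The second upper bound comes from $V=2\operatorname{sech}^2x$, whose only negative eigenvalue is $-1$.

For the first upper bound, take $V=1$ for $|x|\le1$ and $V=1/(4x^2)$ for $|x|>1$. The odd solution at energy zero is $\sin x$ on $[0,1]$. For $x\ge1$ it equals
$$\sqrt x\,\Big(\sin1+\big(\cos1-\tfrac12\sin1\big)\log x\Big),$$
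which is positive. Hence the form is nonnegative on functions that vanish at the origin. So there is at most one negative eigenvalue, and $\kappa_1^2\le\sup V=1$. On the other hand,
$$\int_{\mathbb R} V^{\gamma+1/2}dx=2+\frac{2^{-2\gamma}}{2\gamma}\ge2-\log2+\frac1{2\gamma}\ge\frac{2\gamma+1}{2\gamma}.$$
This gives $c_\gamma\le2\gamma/(2\gamma+1)$. ∎

For smaller $\gamma$, a change in the length of the trial vector improves (1). Let
$$L^{\rm cl}_\gamma=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+3/2)}$$
be the semiclassical constant, and put $A=(2/\sqrt3)^{1/2}$.

**Theorem 6.** *For $0<\gamma<1/2$,*
$$\int_JV^{\gamma+1/2}dx\le\frac A3\left(\frac{4\gamma+2}{\gamma}+\frac1{L^{\rm cl}_\gamma}\right)\sum_j\kappa_j^{2\gamma}. \tag{12}$$

*Proof:* Replace $u$ by $v=P^{-1/6}u$. Put $\rho=|v|^2=P^{2/3}$ and
$$T=|\dot v|^2,\qquad W=\sum_j\kappa_j^2|v_j|^2+\frac{(1-\rho)^2}\rho,\qquad \varphi=\frac A3\,(2\operatorname{arsinh}+\arctan).$$
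Lemma 4 and the proof of Theorem 2 use only (7) and the fact that $\varphi$ is odd, real analytic and strictly increasing. So it suffices to verify (7) for these new choices.

Let $B$ be Hermitian. From (8) and $\dot P=2rP$ we get
$$T=\rho\left(h(1+h)+\tfrac49r^2\right)\ge h .$$
With $\tau=(1+h)^{1/3}$ we have
$$(1+h)\rho W=h+(\tau-1)^2\le A^2h,$$
because $h=\tau^3-1$ and
$$\frac{\tau-1}{\tau^2+\tau+1}\le\frac2{\sqrt3}-1\qquad(\tau\ge1).$$
Since $(1+h)\rho\ge1$, it follows that $W\le A^2h\le2T$. Moreover, by (9),
$$\sqrt{TW}\le A\left|h+\tfrac23ir\right|\le\frac A3\big(2|h+ir|+h\big)\le\langle w,\varphi'(B)w\rangle .$$
Thus (3) holds with $\varphi$ in place of $\operatorname{arsinh}$. We integrate as before, using
$$\int_0^\infty\arctan\frac\kappa k\ k^{2\gamma-1}dk=\frac{\pi\kappa^{2\gamma}}{4\gamma\cos\pi\gamma},\qquad I=\frac{\Gamma(\gamma)\,\Gamma(1/2-\gamma)}{2\sqrt\pi}.$$
This gives (12). ∎

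Together, (2) and (12) give, for example, $0.179\le c_{1/4}\le0.249$ and $0.222\le c_{2/5}\le0.252$.

## References

[BL] Benguria, R. and Loss, M., A simple proof of a theorem of Laptev and Weidl, Math. Res. Lett. **7** (2000), 195–203.

[DR] Damanik, D. and Remling, C., Schrödinger operators with many bound states, Duke Math. J. **136** (2007), 51–80.

[F] Frank, R.L., The Lieb–Thirring inequalities: Recent results and open problems, arXiv:2007.09326.

[GGM] Glaser, V., Grosse, H. and Martin, A., Bounds on the number of eigenvalues of the Schrödinger operator, Commun. Math. Phys. **59** (1978), 197–212.

[H] Hersch, J., Quatre propriétés isopérimétriques de membranes sphériques homogènes, C. R. Acad. Sci. Paris Sér. A **270** (1970), 1645–1648.

[HLT] Hundertmark, D., Lieb, E.H. and Thomas, L.E., A sharp bound for an eigenvalue moment of the one-dimensional Schrödinger operator, Adv. Theor. Math. Phys. **2** (1998), 719–731.

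[LW] Laptev, A. and Weidl, T., Sharp Lieb–Thirring inequalities in high dimensions, Acta Math. **184** (2000), 87–111.

[M] Moser, J., Integrable Hamiltonian Systems and Spectral Theory, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1981.

[O] OpenAI, Sharp one-dimensional Lieb–Thirring constants, preprint, 2026.

[RS] Read, L. and Schulz, M.R., The sharp one-dimensional Lieb–Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.

[S] Schmincke, U.-W., On Schrödinger's factorization method for Sturm–Liouville operators, Proc. Roy. Soc. Edinburgh Sect. A **80** (1978), 67–84.

[W] Weder, R., Reverse Lieb–Thirring inequality for the half-line matrix Schrödinger operator, arXiv:2405.00799.
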